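# Stretched Criticality from Synergy Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that synergistic contagion can replace a critical point by a region of algebraic decay. We prove that this happens without any disorder in the couplings. For two cooperative rules on the square lattice, started from sparse random seeds, the density lies between two power laws throughout an open parameter region. At strong synergy the bounds match, giving a continuously varying exponent in closed form. We also locate the boundary of this regime. It scales differently for the two rules, but in both cases the limiting decay law ends at $1/t$, where a cascade of droplet mergers destabilizes the absorbing state.

---

In a Griffiths phase, favorable regions of a disordered medium are exponentially unlikely but exponentially long-lived, and their average produces a power law [1,2]. Lucarini, Meloni and Villegas proposed that synergy offers a separate route to such stretched criticality [3]. Their evidence is numerical. Moreover, cooperation in their models acts on a fixed fraction $p$ of triangles or nodes, and the slow regime fades at large $p$. The roles of synergy and of inhomogeneous couplings are therefore not separated.

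Homogeneous cooperative models are the natural test. For one of them, Chen proved extinction from sparse seeds with an algebraic upper bound on the density [4]. Such a bound does not exclude faster decay. A recent multiscale analysis addresses the opposite regime, where recovery is slow relative to the seeding density [5]. Closest to our work, Lorenzoni, Ódor, Ferreira and Juhász observed power laws in simulations of a homogeneous threshold model [6]. Their phenomenological theory attributes the decay to isolated rectangles with lifetimes exponential in their side. It expresses the exponent through two fitted constants and predicts instability when the exponent is at most $1/2$.

In this Letter, we prove two-sided power-law bounds for such models. In the limit of strong synergy, we compute both the exponent and the phase boundary. In that limit, the instability already sets in at exponent $1$.

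*Homogeneous synergistic dynamics.*— Infected sites of $\mathbb Z^2$ recover at rate $\mu=1$. Every site is cooperative ($p=1$), and for now there is no pairwise infection ($\beta=0$). A susceptible site is infected at rate $\beta_\Delta=\lambda$ under one of two rules, labeled by a number $s$:

- **Threshold rule** ($s=1/2$): at least two of its four neighbors are infected. This is the nonlinear rule of Ref. [3].
- **Triangle rule** ($s=0$): a horizontal and a vertical neighbor are both infected. This is an explicit three-body interaction.

Initially, sites are infected independently with probability $\rho_0$. Let $\rho(t)$ be the density in the infinite lattice.

**Theorem.** *Fix $\alpha>0$ and let $\rho_0=\lambda^{-\alpha}$.*

*(a) If $\alpha>1+s$, then for every $\zeta>0$ and every sufficiently large $\lambda$,*
$$
t^{-\theta-\zeta}\le\rho(t)\le t^{-\theta+\zeta},\qquad \theta=\alpha-s=\frac{\ln(1/\rho_0)}{\ln\lambda}-s, \tag{1}
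$$
*for all sufficiently large $t$.*

*(b) If $\alpha<1+s$, then $\liminf_{t\to\infty}\rho(t)$ tends to $1$ as $\lambda\to\infty$.*

The proof is given in the Supplementary Information (SI). Since $\rho(t)$ increases with $\rho_0$, the critical seeding density is
$$
\rho_0^c=\lambda^{-3/2+o(1)}\ \ \text{(threshold)},\qquad \rho_0^c=\lambda^{-1+o(1)}\ \ \text{(triangle)}. \tag{2}
$$
At each fixed large $\lambda$, monotonicity and Eq. (S4) give two-sided power-law bounds on the whole interval $0<\rho_0\le\lambda^{-1-s-\zeta}$.

The theorem also holds if the infection rate, when the rule is satisfied, varies between two fixed positive multiples of $\lambda$. Such a process can be coupled to lie between two of ours. This covers the square-lattice model of Ref. [6] and the quadratic contact process of Ref. [7].

*Self-healing droplets as rare regions.*— We outline the mechanism here and leave the estimates to the SI. An isolated rectangle cannot grow, because an outside site has at most one neighbor in it. It can, however, repair any single vacancy, including a corner. Ref. [6] identified the loss of a whole boundary line as its route to extinction. Using Toom's contour method [8,9], we show that a square of side $\ell$ lasts for a time of roughly $\lambda^{\ell}$.

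A square can be generated by its diagonal, which has probability $\rho_0^{\ell}$. Rarity and lifetime are thus both exponential in $\ell$, giving $\theta=\alpha$. The threshold rule permits a cheaper construction, in which one seed at distance two from a side adds two lines. This remains possible up to side $\sqrt\lambda$, after which isolated seeds have recovered. The freedom in placing these seeds produces the shift $s=1/2$.

*A common end point.*— Droplets can also grow by absorbing other droplets. Suppose that a square of side $w$ has probability $\lambda^{-\theta w}$. Building a square of side $L$ line by line takes a time of order $L^2$, so the absorbed squares must satisfy $\lambda^w\approx L^2$.

One of them is found along a given side with probability about $L\lambda^{-\theta w}=\lambda^{-(\theta-1/2)w}$. Two are needed to lengthen both sides by $w$. The larger squares therefore have exponent
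$$
\theta'=2\theta-1. \tag{3}
$$
For $\theta<1$, iteration makes droplets so common that some grow forever. These growth histories are exponentially rare, so they are absent from the typical-growth criterion $\theta\le1/2$ of Ref. [6]. For $\theta>1$, we sum over all merger histories and show that they do not change the leading exponent.

*Outlook.*— Synergy generates rare regions in a uniform medium, using only the fluctuations of the initial seeds. Seeding matters: for homogeneous, finite-range, monotone dynamics, extinction from the fully infected state becomes exponential after any increase of the recovery rate [10].

A pairwise channel of rate $\beta$ changes $\rho(t)$ by at most $C\beta t(1+\lambda t)^2$ (SI, Sec. III D). The algebraic regime therefore spans arbitrarily many decades when $\beta$ is small.

Our exponent is exact as $\lambda\to\infty$. We do not prove that $\ln\rho(t)/\ln t$ converges at fixed $\lambda$, nor do we resolve the window $\alpha=1+s+o(1)$. Other lattices and networks, including those simulated in Ref. [3], are not covered.

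---

# Supplementary Information: Stretched Criticality from Synergy Alone

Sections I and II prove the lower bound in Eq. (1) and part (b). Section III proves the upper bound.

Each site carries independent Poisson processes of recovery marks (rate $1$) and infection marks (rate $\lambda$) on the whole time axis. An infection mark takes effect when the rule is satisfied. We write $\eta_t$ for the infected set, and $\mathcal B(A)$ for $A$ together with all sites at which $A$ satisfies the rule.

An event is *favorable* if it is increasing in $\eta_0$ and in the infection marks, and decreasing in the recovery marks. Favorable events are positively correlated by the Harris–FKG inequality [11]. We use this whenever we multiply their probabilities.

Distances are $\ell^1$ unless stated otherwise, side lengths count sites, and $Q_\ell=[1,\ell]^2$. The letters $c,C$ denote positive absolute constants, and $\lambda$ is always large.

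## I. LIFETIME AND GROWTH OF DROPLETS

### A. Discretization

Let $h=\lambda^{-1}\ln\lambda$, $I_n=[nh,(n+1)h)$ and $\varepsilon=2h+1/\lambda$. A point $(x,n)$, $n\ge0$, is *noisy* if $x$ has a recovery mark in $I_{n-1}\cup I_n$ or no infection mark in $I_{n-1}$. This has probability at most $\varepsilon$. Different sites are independent, as are times of equal parity. Hence, for $k$ distinct points occupying $u$ distinct sites,
$$
\mathbb P(\text{all are noisy})\le\varepsilon^{\max(u,\,k/2)}. \tag{S1}
$$

Let $\xi_0$ be $\eta_0$ with its noisy sites removed, and let $\xi_n$ be $\mathcal B(\xi_{n-1})$ with the sites noisy at time $n$ removed. By induction, $\xi_n\subset\eta_t$ for $t\in I_n$. Points outside $\xi$ are *holes*.

For a direction $d\in\{\pm1\}^2$, the *$d$-parents* of $x$ are $x+d_1e_1$ and $x+d_2e_2$. Let $\mathcal H_d$ be the smallest set that contains all noisy points, and contains $(x,n)$ whenever it contains both $(x,n-1)$ and $(x',n-1)$ for some $d$-parent $x'$.

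A point is *damaged* if it belongs to some $\mathcal H_d$. It is *active* if it belongs to $\xi$ or is damaged. In particular, an active undamaged point is infected.

Two infected $d$-parents satisfy either rule, which gives the following property.

**(T)** If $(x,n)$, $n\ge1$, is a hole outside $\mathcal H_d$, then $(x,n-1)$ and $(x',n-1)$ are holes for some $d$-parent $x'$. At least one of them lies outside $\mathcal H_d$.

All estimates below also hold if seeds and noise are kept only in a rectangle $V$. We call this construction *internal* to $V$. It depends only on the sites of $V$. Since $\mathcal B(V)=V$, both $\xi$ and the damaged set increase with $V$. A point that is active internally is therefore active in every larger rectangle and in the plane.

### B. Contours

We use a version of the Toom cycles of Refs. [8,9]. Fix $d$ and consider five possible steps:
$$
D:(x,n)\to(x,n-1),\quad F:(x,n)\to(x',n),\quad U:(x',n-1)\to(x,n),
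$$
where $x'$ is either $d$-parent of $x$. A *contour* is a walk made of blocks $D^iU^j$, $i,j\ge0$, separated by single $F$ steps. The point reached after the $D$ steps of a block is its *pit*, and every pit must be noisy.

If two pits coincide, deleting the walk between them leaves a contour with the same endpoints. We can thus always take the pits distinct.

Every $(x,n)\in\mathcal H_d$ starts a closed contour confined to times at most $n$. For a noisy point, take the empty walk. Otherwise take $D\,W\,F\,W'\,U$, where $W,W'$ are the closed contours of its two predecessors.

A closed contour with $k$ pits has $k-1$ steps $F$. Since $d\cdot x$ and time both return to their initial values, it also has $k-1$ steps $U$ and $k-1$ steps $D$. There are therefore at most $125^k$ such walks, and their pits have times in $(n-k,n]$.

A *backward path* decreases time by one at each step and moves by distance at most one. A point $z$ is *$m$-good* if, on every backward path $z,z_1,\dots,z_m$, fewer than $m/2$ of the points $z_i$ lie within distance one of a damaged point of the same time. This is a favorable event.

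**Lemma 1.** *A point is damaged with probability at most $C\sqrt\varepsilon$, and fails to be $m$-good with probability at most $(C\varepsilon^{1/4})^m$. If $(x,n)$ is $m$-good and not active, with $m\le n$, then for every $d$ there is a nonactive point $(x+v,n-j)$ with*
$$
d_1v_1\ge0,\qquad d_2v_2\ge0,\qquad m/2<|v|\le j\le m.
$$

*Proof.* Suppose that $u$ given points with distinct times are damaged. Take a closed contour of the latest one, discard the given points in its time window $(n-k,n]$, and repeat. The windows are disjoint, so the contours have at least $u$ distinct pits in total.

If the total is $k$, there are at most $2^k$ choices of sizes, $4^k$ of directions and $125^k$ of walks. By (S1), the probability is at most
$$
\sum_{k\ge u}1000^k\varepsilon^{k/2}\le(C\sqrt\varepsilon)^u.
$$
The first bound is the case $u=1$. For the second, sum over $5^m$ paths and at most $6^m$ choices of $u\ge m/2$ nearby points.

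Finally, apply (T) repeatedly, moving to the parent whenever it lies outside $\mathcal H_d$. A step that lands at distance greater than one from all damage is a move, and it lands on a nonactive point. More than $m/2$ steps are of this kind. Take the last one. ∎

### C. Lifetime

A *droplet of size $\ell$* is a rectangle with shorter side $\ell$ and longer side at most $2\ell$. It is *ready* at time $n\ge4\ell$ if all its sites are active throughout $[n-4\ell,n]$.

**Lemma 2.** *There is a number $a=\ln(1/\varepsilon)-C=(1+o(1))\ln\lambda$ with the following property. For each droplet $R$ of size $\ell$ and each $n$, there is a favorable event of probability at least $1-e^{-a\ell}$ on which readiness at $n-1$ implies readiness at $n$.*

*Proof.* Suppose that $R$ is ready at $n-1$, and that $z=(x,n)$, $x\in R$, is $4\ell$-good but not active. For each $d$, apply (T) from $z$, now staying at the same site whenever possible. While this path is in $R$, its points after $z$ are active holes, hence damaged. By goodness, it leaves $R$ within $4\ell$ steps. Stop it there.

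Whenever the path moves from $(y,i)$ to a parent, we have $(y,i-1)\in\mathcal H_d$. Replace that move by $D$, a closed contour at $(y,i-1)$, and $F$. After removing repeated pits, we obtain a walk of $k$ blocks, each followed by $F$, with distinct noisy pits. Its total displacement shows that it has at most $k$ steps $U$ and at most $k+4\ell$ steps $D$.

The first pit is at site $x$. From one pit to the next, or to the endpoint, each coordinate advances by at most one in direction $d$. The pits therefore meet every line parallel to the exit side, from $x$ up to that side.

Two of the four walks exit through opposite sides. Otherwise all exits would lie on two adjacent sides, which is impossible for the direction pointing away from both. The pits of these two walks occupy at least $\ell$ sites.

Let the favorable event be that every $z\in R\times\{n\}$ is $4\ell$-good and starts no such pair of walks. By (S1) and Lemma 1, it fails with probability at most
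$$
2\ell^2\Big[(C\varepsilon^{1/4})^{4\ell}+C\sum_{k,k'\ge1}5^{3k+3k'+8\ell}\,\varepsilon^{\max(\ell,\,k/2,\,k'/2)}\Big]\le(C\varepsilon)^\ell.\qquad∎
$$

### D. Growth

**Lemma 3.** *Fix a time $n$.*

*(i) For $\ell\ge2$, on a favorable event of probability at least $e^{-\ell}$, the following holds. If the diagonal of $Q_\ell$ lies in $\xi_n$, then $Q_\ell$ is ready at $n+20\ell$.*

*(ii) Let the droplet $R^+$ be obtained by adding one line to a droplet $R$ of size $\ell$. Let $\Sigma$ be a segment of $w$ sites in that line, with $42\le w\le\ell$. On a favorable event of probability at least $1-\varepsilon^{cw}$, the following holds. If $R$ is ready at $n$ and $\Sigma$ is active during $[n,n+w]$, then $R$ stays active until $n+20\ell$, when $R^+$ is ready.*

*Proof.* In (i), put $f(x)=|x_1-x_2|$ on $Q_\ell$. In (ii), put $f=0$ on $R$, and let $f$ be the distance to a midpoint of $\Sigma$ on the new line. We show by induction that $G_k=\{f\le k/2\}$ is active at time $n+k$ for $k\le20\ell$. This suffices, because $G_k$ is the whole rectangle for $k\ge4\ell$.

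In (i), forbid noise on $G_{40}$ for the first 40 steps. Since $G_k\subset\mathcal B(G_{k-1})$, this settles $k\le40$. In (ii), keep $R$ ready by Lemma 2. This settles $k\le w-2$, since then $G_k\subset R\cup\Sigma$.

For later $k$, set $m=\lfloor k/40\rfloor\le\ell/2$. Require $(x,n+k)$ to be $m$-good for all $x\in G_k$ in (i), and for all $x\in G_k\setminus R$ in (ii). If such a point were not active, apply Lemma 1 as follows.

- If $f(x)\ge m$, point $d$ toward the diagonal in (i), or toward both $R$ and the midpoint in (ii). Then $f(x+v)\le f(x)-|v|\le(k-m)/2$.
- If $f(x)<m$, point $d$ toward the center of the rectangle. Then $f(x+v)<2m\le(k-m)/2$.

In both cases $x+v$ stays in the rectangle and belongs to $G_{k-j}$, contradicting the induction hypothesis.

The requirements in (i) hold with probability at least
$$
(1-\varepsilon)^{1640\ell}\prod_{k>40}\big(1-\varepsilon^{\lfloor k/40\rfloor/5}\big)^{(k+1)\ell}\ge e^{-\ell}.
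$$
Those in (ii) fail with probability at most
$$
20\ell e^{-a\ell}+\sum_{k>w-2}(k+1)\varepsilon^{\lfloor k/40\rfloor/5}\le\varepsilon^{cw}.\qquad∎
$$

## II. THE COST OF A DROPLET

### A. From droplets to slow decay

Call $\kappa\ge0$ *attainable* if, for some integers $b\ge1$ and $n_0\ge0$, there is a favorable event internal to $Q_b$, of probability at least $e^{-\kappa b}$, on which the diagonal of $Q_b$ lies in $\xi_{n_0}$. A single seed shows that $\ln(1/\rho_0)+1$ is attainable, with $b=1$ and $n_0=0$.

Let $\kappa$ be attainable and let $\ell\ge2$ be a multiple of $b$. Place $\ell/b$ copies of the event along the diagonal of $Q_\ell$. Apply Lemma 3(i), and then Lemma 2 for $\lfloor e^{a\ell}\rfloor$ steps. The last requirement has probability at least $1/4$. We obtain a favorable internal event $E_\ell$ such that
$$
\mathbb P(E_\ell)\ge e^{-(\kappa+2)\ell}, \tag{S2}
$$
$$
Q_\ell\text{ is ready throughout }[\,n_0+20\ell,\ e^{a\ell}\,]\text{ on }E_\ell. \tag{S3}
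$$

For $t\in I_n$ with $n$ large, choose the smallest such $\ell$ with $e^{a\ell}\ge n$. Also require one given site of $Q_\ell$ to be undamaged at time $n$. Then $\rho(t)\ge\frac12e^{-(\kappa+2)\ell}$, so
$$
\limsup_{t\to\infty}\frac{-\ln\rho(t)}{\ln t}\le\frac{\kappa+2}{a}. \tag{S4}
$$
This proves the lower bound in Eq. (1) for the triangle rule.

To find smaller costs, we start from $E_{\ell_0}$ and grow $Q_{\ell_0}$ into $Q_L$, adding strips alternately on the right and on top. Each line is added by Lemma 3(ii). The schedule is deterministic and ends by time $n_0+40L^2$. Finally, we require the diagonal to be undamaged, which has probability at least $e^{-L}$.

Each strip needs a *helper*, meaning an infected site or active square that supplies the segments $\Sigma$. Suppose there are $J$ candidate helpers, present on independent favorable events $A_j$ of probability $q$. Suppose helper $j$ completes the strip on a favorable event $A_j'$ of probability at least $1/2$. The number of successful helpers has mean at least $Jq/2$ and second moment at most $Jq+J^2q^2$. Hence
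$$
\mathbb P\Big(\bigcup_j(A_j\cap A_j')\Big)\ge\tfrac18\min(1,Jq). \tag{S5}
$$

### B. Single seeds as helpers

Consider the threshold rule with $\alpha\ge1/2$. Let $L$ and $\ell_0$ be the largest even integers not exceeding $\varepsilon^{-1/2}$ and $\sqrt L$, respectively. Then $\rho_0L\le1$. Start from the single-seed value of $\kappa$ and use strips of thickness two.

A helper is a site in the outer line of the strip that is initially infected and has no noise up to time $40L^2$. Thus $q\ge\rho_0(1-\varepsilon)^{40L^2+1}\ge c\rho_0$, and $J$ is at least the current droplet size.

For each of the two lines, with scheduled starting time $n$, forbid damage within distance 100 of the helper during $[n-100,n+100]$. The ready droplet is then infected in this region, where the dynamics is deterministic.

In the inner line, the site between the droplet and the helper has two infected neighbors. In the outer line, the helper itself is infected. In either case, infection spreads along the line by one site per step. This gives a segment of 42 sites that is infected during $[n,n+42]$.

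These requirements and the two events of Lemma 3(ii) have joint probability at least $1/2$. By (S2), (S5) and Stirling's formula, the construction succeeds with probability at least
$$
c^L\rho_0^L\prod_{\ell=\ell_0,\ell_0+2,\dots,L-2}\ell^2\ \ge\ (c\rho_0L)^L.
$$
Consequently, for either rule and $\alpha\ge s$, there is an attainable value
$$
\kappa=(\alpha-s)\ln\lambda+O(\ln\ln\lambda). \tag{S6}
$$
With (S4), this completes the lower bound in Eq. (1).

### C. Droplets as helpers

The next lemma is the rigorous form of Eq. (3).

**Lemma 4.** *If $\kappa$ is attainable, so is $\kappa'=\max(2,\,2\kappa+6-a)$.*

*Proof.* Keep $\lambda$ fixed and let $w$ be a large multiple of $b$. Set
$$
J=\lfloor e^{aw/2}/(10w^2)\rfloor,\qquad \ell_0=Jw,\qquad L=Jw^2.
$$
Use strips of thickness $w$. Each contains $J$ disjoint squares of side $w$, and we take the $A_j$ to be their events $E_w$.

Since $n_0+40L^2\le e^{aw}$, these helpers are active throughout the schedule by (S3). The $w$ required events of Lemma 3(ii) have joint probability at least $1-w\varepsilon^{cw}\ge1/2$.

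There are at most $2L/w$ strips. By (S2) and (S5), the construction is internal to $Q_L$ and has a success probability satisfying
$$
-\frac{\ln\mathbb P(\text{success})}{L}\le\frac{\kappa+2}{w}+2\max\Big(0,\kappa+2-\frac a2\Big)+\frac{C\ln w}{w}+1.
$$
This is at most $\kappa'$ for large $w$. ∎

### D. Unbounded growth

Let $\alpha<1+s$. By monotonicity, we may assume $\alpha\ge s$. Then (S6) gives an attainable $\kappa<a-6$. Each use of Lemma 4 doubles the distance from $a-6$, until $\kappa=2$ is reached. Fix $b,n_0$ for this value.

Start from $E_{\ell_0}$, with $\ell_0$ large, and add single lines to the four sides in cyclic order. At size $\ell$, choose a multiple $w$ of $b$ in $[\frac19\ln\ell,\frac18\ln\ell]$. Use $J=\lfloor\ell/w\rfloor$ disjoint helper squares along the side.

Each helper is present with probability at least $e^{-4w}\ge\ell^{-1/2}$. It is then active during $[n_0+20w,\ell^{a/9}]$. This interval contains the scheduled step, which lies between times $n_0+20(\ell-1)$ and $n_0+C\ell^2$. The step therefore fails with probability at most
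$$
e^{-J/\sqrt\ell}+J\varepsilon^{cw}\le\ell^{-2}.
$$

Each size occurs twice, and all required events are favorable. With positive probability, therefore, every site is active at all sufficiently late times. This event is translation invariant, so it has probability one by ergodicity of the independent site variables. Lemma 1 now gives
$$
\liminf_{t\to\infty}\rho(t)\ge1-C\sqrt\varepsilon,
$$
which proves part (b). ∎

## III. UPPER BOUND ON THE DENSITY

We cover the infected set by rectangles, adapting the merging procedure of bootstrap percolation [12]. Unrestricted merging would fill the plane. We therefore also track the time needed for growth and remove thin rectangles as they die.

Let $\alpha>1+s$, and fix $0<\sigma<1/10$ with $\alpha-s-3\sigma>1+4\sigma$. Define
$$
e^{2\gamma_1}=\lambda^{\alpha-s-3\sigma},\qquad \gamma_{w+1}=\gamma_w-3/w^2.
$$
Every $\gamma$ used below lies in $[\gamma_1-5,\gamma_1]$, and hence
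$$
\lambda^{1/2+2\sigma}\le e^\gamma\le\lambda^{\alpha/2}. \tag{S7}
$$

Divide time into epochs $w=1,2,\dots$. Epoch $w$ has duration $T/\lambda$ and uses the scales
$$
T=\lambda^{(1+2\sigma)w},\quad K=\lambda^{\sigma w},\quad r=\lceil\sqrt T\rceil,\quad M=K\sqrt T,\quad N=\lceil\lambda^{(15\alpha+3)w}\rceil.
$$
For large $\lambda$, we have $K\ll r\ll M\ll N$, and $K$ exceeds any fixed polynomial in $w\ln\lambda$. Both statements hold uniformly in $w$.

By monotone convergence, it suffices to prove a uniform bound when seeds are restricted to a finite box. The process never leaves this box, so all procedures below are finite.

### A. The covering procedure

Let $\phi(R)$ be the sum of the two side lengths of $R$. The *hull* of two rectangles is the smallest rectangle containing both.

Two rectangles *touch* if their $\ell^1$ distance is at most $2$ (threshold rule) or their $\ell^\infty$ distance is at most $1$ (triangle rule). A union $S$ of pairwise nontouching rectangles satisfies $\mathcal B(S)=S$.

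A *chain* is a time-ordered sequence of infection marks, with consecutive marks at adjacent sites.

Epoch $w$ starts with a list of rectangles, possibly overlapping, that covers the infected set. All their sides are at least $w$. For $w=1$, the list consists of the individual seeds.

**Step 1: merging.** Call a rectangle *small* if $\phi<M$, and *large* otherwise. While two small rectangles touch, replace them by their hull.

**Step 2: growth.** Apply the following operations whenever possible, giving priority to the first.

- *Freeze* any rectangle with $\phi\ge N^2$. It stays in the list but is not changed again in this step.
- *Join* two unfrozen large rectangles at distance at most $4r$, replacing them by their hull.

Run an auxiliary process $\tilde\eta$ through the epoch, starting from the true state. It uses the same marks, but sites in frozen rectangles are held healthy.

Suppose $\tilde\eta$ is about to infect a site outside all rectangles. Let $S$ be the union of the small ones. Since $\mathcal B(S)=S$, the site is adjacent to an unfrozen large rectangle $H$. No other such rectangle is nearby, so the site belongs to
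$$
X=\mathcal B^r(H\cup S)\setminus S.
$$
All of $X$ lies within distance $r$ of $H$.

We now *expand* $H$. Choose a leftmost, rightmost, lowest and highest site of $X$. For each in turn, take the square window of radius $r$ around it. While a small rectangle meets this window and touches the current $H$, absorb it by taking their hull.

When absorption stops, the union of $H$ and the remaining small rectangles meeting the window is invariant under $\mathcal B$. It contains the part of the original $H\cup S$ in the window, and hence the window's center. That center is not in $S$, so it now lies in $H$. The expanded rectangle thus contains all of $X$.

**Step 3: closing the epoch.** Pad unfrozen large rectangles by $2r$ on every side, and frozen ones by $N$.

Call a site of the box *fast* if a chain of $N$ marks within the epoch ends there. Choose a maximal set of fast sites at mutual $\ell^\infty$ distances greater than $2N$. Add to the list a square of radius $2N$ around each.

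At this point, the list covers $\eta_t$ throughout the epoch. Indeed, it covers $\tilde\eta$ by construction. A site of $\eta_t\setminus\tilde\eta_t$ is either in a frozen rectangle or ends a chain starting next to one. It is therefore within distance $N$ of that rectangle, or is fast.

Next, call a small rectangle *weak* if one side equals $w$ and $\phi<K$. Delete it if the process started from that rectangle alone, fully infected at the beginning of the epoch, has died by the end. Finally, lengthen every remaining side equal to $w$ by one.

The list still covers the state at the end of the epoch. A weak rectangle that ever touched a large one is covered by the padding. In any other weak rectangle, $\tilde\eta$ evolved in isolation.

### B. Three probability estimates

*Fast sites.* A given site is fast with probability at most
$$
(4T)^N/N!\le(4eT/N)^N.
$$
For sites more than $2N$ apart, these events are independent.

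*Weak rectangles.* Divide the epoch into slots of length $1/\lambda$. In each slot, with probability at least $(c/\lambda)^w$, all $w$ sites in the current end line have a recovery mark and no infection mark. In the isolated process, that line is then lost permanently.

Fewer than $K$ such successes suffice for extinction. The corresponding binomial variable has mean at least $\lfloor T\rfloor(c/\lambda)^w\ge8K$. By the Chernoff bound, a weak rectangle is retained with probability at most $e^{-K}$. These events are independent for disjoint rectangles.

*Repeated expansions.* A *run* is the sequence of expansions of one large rectangle, from its creation until a join, freezing or the end of the epoch.

Consider consecutive expansions in a run, at times $u<v$, and let $x$ be the site triggering the second. We claim that a chain of $r$ marks in $(u,v]$ ends at $x$. Otherwise,
$$
x\in\mathcal B^{r-1}(\tilde\eta_u)\subset\mathcal B^r(\tilde\eta_{u-}).
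$$
No join followed the first expansion, so no other unfrozen large rectangle was within distance $r$ of $x$. Thus $x\in\mathcal B^r(H\cup S)$, with $H,S$ taken just before time $u$. Also $x\notin S$, because the union of the rectangles only grows during Step 2. The first expansion would then have covered $x$, a contradiction.

These chains lie within distance $r$ of their rectangles. Coexisting unfrozen large rectangles are more than $4r$ apart, so all the chains use distinct marks.

For a prescribed run of $k+1$ expansions, each chain has at most $2N^2$ possible end sites. The expected number of successive choices of its $k$ chains is therefore at most
$$
(2N^2)^k\frac{(4T)^{rk}}{(rk)!}\le\Big[2N^2\Big(\frac{4er}{k}\Big)^r\Big]^k\le e^{-rk}\qquad(k>100r).
$$
These bounds multiply over different runs. Indeed, expected numbers of tuples of distinct Poisson points are integrals of the product intensity (the multivariate Mecke formula [11]).

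The *history* of a rectangle lists the seeds and fast squares from which it descends, and all operations used to build it. It includes windows and absorption orders, but not the times of expansions. Assign to each history the product $\pi$ of the following factors, with scales taken from the relevant epoch:

| Item in the history | Factor |
|---|---|
| Seed | $\rho_0$ |
| Fast square | $(4eT/N)^{N/3}$ |
| Retained weak rectangle | $e^{-K/3}$ |
| Run of $k+1$ expansions, $k>100r$ | $e^{-rk/3}$ |

A given history occurs with probability at most $\pi$. Its seeds are distinct, and the initial state and the marks in different epochs are independent. Within an epoch, the three estimates combine through $\mathbb P(A_1\cap A_2\cap A_3)\le\prod_i\mathbb P(A_i)^{1/3}$.

### C. Summing over histories

The *weight* of a class of histories at parameter $\gamma$ is $\sum\pi e^{\gamma\phi}$, summed modulo translations, where $\phi$ refers to the final rectangle. Let $Z_w$ be the weight at the start of epoch $w$, with $\gamma=\gamma_w$. Then $Z_1=\rho_0e^{2\gamma_1}=\lambda^{-s-3\sigma}$. We prove by induction that
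$$
Z_w\le Z_1/w. \tag{S8}
$$

*A single merger.* For two rectangles, let $o_i$ be the sum of their lengths in coordinate $i$ minus the length of their hull. Taking the hull multiplies the product of their weights by $e^{-\gamma(o_1+o_2)}$. Touching implies $o_i\ge-2s$ and $o_1+o_2\ge0$.

If neither projection on coordinate $i$ contains the other, each value of $o_i$ corresponds to two relative positions. If one contains the other, then $o_i\ge w$. In that case there are at most $2M$ positions, both in Step 1 and for absorption in a specified window.

By (S7), the sum over relative positions is at most
$$
C\big[1+Me^{-\gamma(w-2s)}+M^2e^{-2\gamma w}\big]\le g:=C\lambda^{s+2\sigma}. \tag{S9}
$$
For large $\lambda$, we have $gZ_1\le1/4$.

*Step 1.* The weights $Y_j$ of merger trees of depth at most $j$ satisfy $Y_0=Z_w$ and $Y_{j+1}\le Z_w+gY_j^2$. By induction, $Y_j\le2Z_w$. The total weight $Y$ therefore satisfies
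$$
Y\le Z_w+4gZ_w^2\le\frac{Z_1}{w}\Big(1+\frac1w\Big),\qquad gY\le\frac12.
$$

Now lower $\gamma$ by $2/w^2$. Since $\phi\ge2w$, the small rectangles have weight at most
$$
Ye^{-4/w}\le Z_1\frac{w^2}{(w+1)^3}. \tag{S10}
$$
The large rectangles have weight at most $e^{-2M/w^2}$.

*Step 2.* Each window has at most $4N^4$ positions. Its possible absorption sequences contribute at most $\sum_{j\ge0}(gY)^j\le2$. One expansion thus contributes at most $(8N^4)^4\le N^{17}$. A whole run, possibly empty, contributes at most
$$
1+\sum_{0\le k\le100r}N^{17(k+1)}+\sum_{k>100r}N^{17(k+1)}e^{-rk/3}\le N^{Cr}.
$$

A join has at most $N^5$ relative positions and increases the total $\phi$ by at most $4r$. It also contributes at most $N^{Cr}$, as does the later padding by $2r$.

A rectangle built from $j$ initially large rectangles involves $j-1$ joins and $2j-1$ runs, arranged in one of at most $4^j$ binary trees. Since $M/w^2\gg r\ln N$, the total weight of large rectangles is at most
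$$
\sum_{j\ge1}\big(N^{Cr}e^{-2M/w^2}\big)^j\le e^{-M/w^2}. \tag{S11}
$$
This step needs $M\gg\sqrt T$, whereas (S9) needs $M\le e^{\gamma w}$. The condition $\alpha-s>1$ is what makes them compatible.

*Step 3.* Lower $\gamma$ by a further $1/w^2$, reaching $\gamma_{w+1}$. The remaining operations are bounded as follows.

- Padding a frozen rectangle has net factor at most $e^{4\gamma N-N^2/w^2}\le1$.
- Lengthening a small rectangle costs at most $e^{2\gamma}$. This is offset by $e^{-K/w^2}$ if $\phi\ge K$, and by $e^{-K/3}$ if the rectangle is weak.
- Fast squares have weight at most $(4eT/N)^{N/3}e^{10\gamma N}\le e^{-N}$.

Together with (S10) and (S11), this gives
$$
Z_{w+1}\le Z_1\frac{w^2}{(w+1)^3}+e^{-M/w^2}+e^{-N}\le\frac{Z_1}{w+1},
$$
and proves (S8).

### D. Density bound and pairwise infection

The list just before deletion covers the infected set throughout epoch $w$. By the preceding estimates, its histories have weight at most $1$ at $\gamma_{w+1}\ge\gamma_1-5$. Every rectangle in it has $\phi\ge2w$, and at most $e^\phi$ of its translates contain the origin. Hence, during epoch $w$,
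$$
\rho(t)\le e^{-2(\gamma_1-6)w}.
$$
The epoch ends before time $\lambda^{(1+2\sigma)w}$. For all $t>1$, therefore,
$$
\frac{-\ln\rho(t)}{\ln t}\ge\frac{\alpha-s-3\sigma-12/\ln\lambda}{1+2\sigma}.
$$
Choosing first $\sigma$ small and then $\lambda$ large gives the upper bound in Eq. (1). The theorem is proved. ∎

Finally, add independent pairwise infection marks of rate $\beta$ per directed link. Any resulting discrepancy at the origin traces back, along a possibly empty chain, to a pairwise mark. A chain of length $k$ reaches the origin by time $t$ with probability at most $(4\lambda t)^k/k!$. The expected number of possible starting sites is thus at most $C(1+\lambda t)^2$. Each receives a pairwise mark with probability at most $4\beta t$, which gives the bound quoted in the Outlook.
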